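# How long can a quantum mixmaster universe inflate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accelerated expansion that anisotropy can drive in a bouncing mixmaster universe. Bergeron, de Cabo Martin, Gazeau and Małkiewicz argued that it is brief in their semiclassical model, and left open the case of quantum anisotropy. We first prove an explicit bound on the number of e-folds in the semiclassical model, independent of the initial data, the radiation content and the strength of the repulsive term. We then let the anisotropy obey the Schrödinger equation with the full potential and act on the scale factor through expectation values. In this model no such bound exists: there are solutions whose bounce is followed by an arbitrarily long, nearly de Sitter phase. We also find the sharp limit on this effect. If the anisotropy has amplitude at most $B$ and the slow-roll parameter is at most $\epsilon_0\le1$, the largest possible number of e-folds is asymptotically $\ln B/(3-\epsilon_0)$.

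## I. Introduction

Inflation is usually attributed to a scalar field with a flat potential. It is natural to ask whether the gravitational field could do the same job unaided. Averaged inhomogeneities have been proposed for this role [2]. Anisotropy is a more tractable candidate, since the Bianchi IX, or mixmaster, universe [3] describes it nonperturbatively.

Affine quantization replaces the mixmaster singularity with a bounce. In the harmonic approximation to the anisotropy potential, the bounce strongly excites the anisotropy, which suggested a sustained inflationary phase [4]. A "vibronic" framework that includes the backreaction was set up in [5]. Bergeron, de Cabo Martin, Gazeau and Małkiewicz [1] then kept the full potential and treated all variables semiclassically. They concluded that its exponential walls rule out the roughly 20 e-folds required. Their argument assumes a power law for the anisotropy energy and neglects radiation and isotropic curvature, and it gives no upper bound. The longest phase in the simulations of [6] lasted about 0.54 e-folds. The authors of [1] note that quantum anisotropy might change their conclusion, but consider this unlikely.

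In this work we prove a quantitative version of their conclusion and show that quantum anisotropy does change it. Theorem 1 bounds the duration of inflation on every semiclassical trajectory. Theorem 2 gives a bound for quantum states that grows logarithmically with the anisotropy. Theorem 3 constructs states that attain this bound to leading order and so inflate for arbitrarily long.

Related work on scalar fields includes the same coupling through expectation values [7] and the prolongation of inflation by stochastic fluctuations [8]. Small quantum anisotropies in an inflating universe are treated in [9]. Our mechanism needs neither a scalar field nor a flat potential. A long wave train reflects from one steep wall, and its profile sets the pressure at each instant. To our knowledge it has not been described before.

Sec. II defines the two models, and Sec. III collects properties of the potential. The upper bounds are proved in Sec. IV and the inflating solutions are constructed in Sec. V. We conclude in Sec. VI. Two technical steps are given in the appendices.

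## II. Semiclassical and quantum models

### A. Semiclassical model

With radiation $M_r\ge0$, the constraint of [1] is

$$\frac94\Big(p^2+\frac{K_{eff}}{q^2}\Big)-Q_{-2}\frac{\mathbf p^2}{q^2}-36Q_{2/3}\,q^{2/3}[\check V(\beta)-1]-\frac{M_r}{q^{2/3}}=0. \tag{1}$$

Here $q=a^{3/2}$, $K_{eff}>0$, $Q_{2/3}>0$ and $Q_{-2}\ge1$. Let $e_1=(-1,0)$ and $e_{2,3}=(\frac12,\pm\frac{\sqrt3}2)$. The classical potential is

$$V(\beta)=1+\frac13\sum_i\big(e^{8e_i\cdot\beta}-2e^{-4e_i\cdot\beta}\big)\ge0 .$$

One obtains $\check V$ by multiplying each exponential $e^{v\cdot\beta}$ by $\exp(4v_+^2/\omega_+^2+4v_-^2/\omega_-^2)$, where $\omega_\pm<\infty$ are quantization parameters. This is a Gaussian average, so $\check V\ge0$.

Set $\mu=\sqrt{Q_{-2}}$, $k=\frac94K_{eff}$, $\beta^0=(16\omega_+^{-2}-16\omega_-^{-2},0)$, and

$$N=\ln a,\quad h=\tfrac32qp,\quad x=(\beta-\beta^0)/\mu,\quad P=-\mu\mathbf p,$$
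$$C=36Q_{2/3}e^{4N},\quad R=M_re^{2N},\quad A=C\check V,\quad U=A-C .$$

A dot denotes $d/ds$, where $12a^3ds$ is the element of cosmic time. The Hubble rate is $H=h/(12a^3)$. With $T=P^2$ and $W=U$, Hamilton's equations and the constraint become

$$\dot x=P,\qquad \dot P=-\tfrac12\nabla U, \tag{2}$$
$$\dot N=h,\qquad \dot h=2W+R,\qquad h^2+k=T+W+R. \tag{3}$$

### B. Quantum anisotropy

We use the product ansatz $|q,p\rangle\otimes\psi$ of the vibronic framework, case (c) in Sec. IV of [5], without the harmonic approximation. Gaussian integral quantization shifts $\mathbf p^2$ by a constant and smears $V$ by a Gaussian. The Hamiltonian therefore has the same form as before, with other values of the constants.

We set $\hbar=1$ and $P=-i\nabla$, and drop a time-dependent phase. The *quantum model* consists of Eq. (3) with $T=\langle P^2\rangle$ and $W=\langle U\rangle$, together with

$$i\dot\psi=\hat H\psi,\qquad \hat H=\tfrac12(P^2+A),\qquad \|\psi\|=1. \tag{4}$$

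This system is well posed. By Eqs. (7) and (9) below, $|\Delta A|\le\kappa(A+C)$, where $\kappa$ denotes a constant that may change from line to line. Integration by parts gives

$$\|2\hat H\psi\|^2\ge\|P^2\psi\|^2+\|A\psi\|^2-\langle\Delta A\rangle .$$

Hence $\hat H$ is self-adjoint on the fixed domain $\mathcal D=\{\psi\in H^2(\mathbb R^2):\check V\psi\in L^2\}$. For a given $N\in C^1$, Kato's theorem [10] provides a unitary propagator that preserves $\mathcal D$. Since $d\hat H/ds=2hA$,

$$\|A\psi(s)\|\le\kappa(1+\sqrt C)\,e^{\kappa\int_0^s(1+\sqrt C)|h|}\,\|(\hat H+1)\psi(0)\| . \tag{5}$$

By Duhamel's formula and (5), the map $N\mapsto W$ is locally Lipschitz. Contraction then gives a unique solution of the coupled system, which continues as long as $N$ and $h$ stay bounded. The constraint is preserved because $\frac d{ds}(T+W)=4hW$. We always take $\psi\in\mathcal D$.

For a smooth vector field $X$ with bounded derivatives, we have the virial identity

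$$\frac d{ds}\mathrm{Re}\langle X\cdot P\rangle=\int\partial_aX_b\,\mathrm{Re}(\partial_a\bar\psi\,\partial_b\psi)-\tfrac14\langle\Delta\nabla\!\cdot\! X\rangle-\tfrac12\langle X\cdot\nabla U\rangle . \tag{6}$$

On a semiclassical trajectory the first term is $P_aP_b\partial_aX_b$, the second is absent, and brackets mean evaluation.

## III. Anisotropy potential

Let $g=\frac13Ce^{128(\omega_+^{-2}+\omega_-^{-2})}$ and $w_i=\sqrt g\,e^{4\mu e_i\cdot x}$. Then $g=(w_1w_2w_3)^{2/3}$ and

$$U=Z-2\sum_{i<j}c_{ij}w_iw_j,\qquad Z=\sum_iw_i^2, \tag{7}$$

where $c_{23}=e^{-192/\omega_-^2}$ and $c_{12}=c_{13}=e^{-144/\omega_+^2-48/\omega_-^2}$. We assume throughout that

$$\omega_\pm^2\ge192/\ln2,\quad\text{so that}\quad \tfrac12\le c_{ij}<1,\quad g\le0.84\,C. \tag{8}$$

This holds for $\omega_\pm\ge16.7$ and covers all the anisotropic solutions shown in [1]. Some restriction is needed. For equal widths violating (8) one has $\check V(0)>1$, and the vacuum solution with $\beta=\mathbf p=0$ accelerates forever.

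Put $m=(1-\max c_{ij})^{-1}$. The inequality $V\ge0$ says that $Z-2\sum_{i<j} w_iw_j\ge-3g$. Therefore

$$-C\le U\le Z,\qquad Z\le m(U+3C). \tag{9}$$

Let $F_i=w_i(w_i-\sum_{j\ne i}c_{ij}w_j)$. Then $\sum F_i=U$ and $\nabla U=8\mu\sum F_ie_i$, which gives

$$e_i\cdot\nabla U=4\mu(3F_i-U),\qquad |\nabla U|\le16\mu Z. \tag{10}$$

We need a bounded vector field that points uphill. Define

$$\Theta=\frac1{4\mu}\ln\sum_ie^{-4\mu e_i\cdot x}.$$

Then $\nabla\Theta=-\sum\pi_ie_i$, with probabilities $\pi_i\propto1/w_i$. By (8), $\sum_iF_i/w_i=\sum_jw_j(1-\sum_{i\ne j}c_{ij})\le0$.

Let $Y$ be the random vector equal to $e_i$ with probability $\pi_i$, minus its mean, and let $\Sigma$ be its covariance. We have $\mathrm{tr}\,\Sigma\le1$. We also have $\Sigma\le\frac34$, because each projection of $Y$ has range at most $\sqrt3$. The derivatives of $\Theta$ are cumulants:

$$\nabla\nabla\Theta=4\mu\Sigma,\qquad \Delta^2\Theta=(4\mu)^3\big[\mathrm{Var}(|Y|^2)-2\,\mathrm{tr}\,\Sigma^2\big].$$

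Together with (10), these facts give

$$|\nabla\Theta|\le1,\quad \nabla\Theta\cdot\nabla U\ge4\mu U,\quad \nabla\nabla\Theta\le3\mu,\quad \Delta^2\Theta\ge-96\mu^3. \tag{11}$$

Finally, Appendix A proves the radial estimates

$$2\mu|x|A-(4\mu|x|+1)C\le x\cdot\nabla U\le(8\mu|x|+2)(2A+9C). \tag{12}$$

## IV. Accelerated expansion

### A. General remarks

The slow-roll parameter is $\epsilon=-d\ln H/dN=3-\dot h/h^2$, and the expansion accelerates when $\epsilon<1$. We call a compact time interval an *inflationary phase* if on it

$$h>0,\qquad \dot h>2h^2,\qquad h^2\ge C. \tag{13}$$

The last condition says that the Hubble radius does not exceed the curvature radius. In the notation of [1] it reads $H^2\ge\check R_{iso}/6$. It is weaker than neglecting $\check R_{iso}$, as is done there.

Equation (3) gives $\dot h-2h^2=2k-2T-R$, and $W\ge-C\ge-h^2$. So in both models an inflationary phase satisfies

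$$T+\tfrac12R<k,\quad W\le\tfrac12\dot h,\quad C\le\tfrac12\dot h,\quad R\le2\dot h,\quad T\ge k-\dot h. \tag{14}$$

Let $u$ be the time remaining until the end of the phase. Integrating $\dot h>2h^2$, and more generally $\dot h\ge(3-\epsilon_0)h^2$ when $\epsilon\le\epsilon_0\le1$, gives

$$uh<\frac12,\qquad \Delta N\le\frac1{3-\epsilon_0}\ln\frac{h_{fin}}{h_{ini}}. \tag{15}$$

The second inequality is not enough by itself, because $h$ vanishes at the bounce.

We can, however, bound $h_{fin}$. Put $\varrho=1$ in the semiclassical model and $\varrho=(1+8\mu^2/k)^{1/2}$ in the quantum one. By (14), the quantity $\Pi=\mathrm{Re}\langle\nabla\Theta\cdot P\rangle$ satisfies $|\Pi|<\sqrt k$. Equations (6) and (11), with $3T+R<3k$, give

$$\dot h+\dot\Pi/\mu\le3\varrho^2k .$$

Start from any moment at which $h=h_a\ge\varrho\sqrt k$. The remaining time is less than $1/(2h_a)$, so $h_{fin}\le h_a+2\sqrt k+3\varrho^2k/(2h_a)\le4.5\,h_a$. Thus

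$$h_{fin}\le4.5\max(h_{ini},\varrho\sqrt k). \tag{16}$$

Long inflation can therefore occur only in the regime $h\ll\sqrt k$.

### B. Semiclassical trajectories

**Theorem 1.** *In the semiclassical model, for all initial data and all $K_{eff}>0$ and $M_r\ge0$, every inflationary phase satisfies*

$$\Delta N<9+\tfrac12\ln(\mu m).$$

For the parameters $\omega_\pm=50$, $\nu=37.5$ used in [1], the bound is below 10.4. It excludes 20 e-folds whenever $\mu m<3\times10^9$.

*Proof.* By the scaling symmetry of (2) and (3), we may set $k=1$. Let $\eta=1/(1000\mu m)$. By (15) and (16), the part of the phase with $h\ge\eta$ contributes at most

$$\tfrac12\ln(4.5/\eta)<4.21+\tfrac12\ln(\mu m).$$

It remains to show that a phase with $h\le\eta$ lasts fewer than 4.79 e-folds.

By (9) and (14), $Z\le2m\dot h$. By (10), $P$ then stays within $16\mu m\eta=0.016$ of its initial value $P_0$. If $|P_0|\le\frac12$, then $\dot h\ge1-T>0.7$ and $\Delta N<\eta^2$.

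Otherwise, relabel the walls so that $e_2\cdot P_0>\frac14$ and $e_3\cdot P_0<-\frac14$. Since $\frac d{ds}\ln w_i^2=4h+8\mu e_i\cdot P$, we have

$$\tfrac d{ds}w_2^2\ge\mu w_2^2,\qquad \tfrac d{ds}w_3^2\le-\mu w_3^2. \tag{17}$$

Discard the first $\ln4$ e-folds and call the rest $J=[s_0,s_1]$. If nothing remains, we are done.

*Radiation is small on $J$.* We have $dh^2/dN=2\dot h\ge R=\frac12dR/dN$. So $R\le4h^2$ after $\frac12\ln2$ e-folds. From then on $R/h^2$ decreases at least as fast as $e^{-2N}$. Hence on $J$ we have $R\le h^2/2\le\dot h/4$, and

$$\dot h\le\tfrac83U\le\tfrac83Z. \tag{18}$$

*Walls 2 and 3 contribute little.* At $s\in J$, the time $t$ elapsed since the phase began exceeds $1/h(s)$. By (17),

$$\tfrac12t^2w_3^2(s)\le(e^t-1)w_3^2(s)\le\int_{s-t}^sZ\le2mh(s).$$

Thus $w_3^2\le4mh^3$. Also $\int_{s_0}^sw_2^2\le w_2^2(s)/\mu$ and $\int_JZ\le2m\eta$. Consequently

$$w_3^2\le0.002\,\dot h\ \text{ on }J,\qquad \int_Juw_2^2\,ds\le0.002. \tag{19}$$

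*Wall 1 is almost log-concave in time.* The definition of $F_i$ gives $3F_1-U\ge w_1^2-\frac32(w_2^2+w_3^2)$. With (10) and (18),

$$\frac{d^2}{ds^2}\ln w_1^2=4\dot h-16\mu^2(3F_1-U)\le35\mu^2(w_2^2+w_3^2).$$

Let $\Gamma$ be the double primitive of the right-hand side obtained by integrating the $w_2^2$ term twice from $s_0$ and the $w_3^2$ term twice from $s_1$. By (17), $0\le\Gamma\le35\mu\int_JZ\le0.07$. The function $f=w_1^2e^{-\Gamma}$ is log-concave on $J$.

From (7), $U\ge\frac34w_1^2-8(w_2^2+w_3^2)$. With (14) and (19), this gives $w_1^2\le0.688\,\dot h+\frac{32}3w_2^2$. Using $uh<\frac12$, we obtain

$$u(s)\int_{s_0}^sf\le0.366\qquad(s\in J).$$

A log-concave density has at least the fraction $1/e$ of its mass on each side of its mean $\bar s$ [11]. Therefore

$$\int_Juf=u(\bar s)\int_Jf\le0.366\,e,\qquad \int_Juw_1^2\le0.366\,e^{1.07}<1.068 .$$

Equations (18) and (19) give $\dot h\le2.69(w_1^2+w_2^2)$. Integrating by parts,

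$$\int_Jh\,ds=(uh)(s_0)+\int_Ju\dot h\,ds<0.5+2.69\times1.07<3.38 .$$

Adding $\ln4<1.39$ gives less than 4.79. ∎

### C. Quantum states

We say that a phase has *amplitude at most $B$*, where $B\ge1$, if throughout it

$$\langle|\beta-\beta^0|^2\rangle\le B^2,\qquad \langle|\beta-\beta^0|\,\check V\rangle\le B\langle\check V\rangle. \tag{20}$$

Every phase has finite amplitude, by (5). On a semiclassical trajectory, (20) simply means $|\beta-\beta^0|\le B$.

**Theorem 2.** *In either model, an inflationary phase of amplitude at most $B$ on which $\epsilon\le\epsilon_0\le1$ satisfies*

$$\Delta N\le\frac{\ln(45\varrho B)}{3-\epsilon_0}+0.54 .$$

*Proof.* By (12), (14) and (20),

$$\langle x\cdot\nabla U\rangle\le(8B+2)(2W+11C)\le(52B+13)\dot h .$$

Equation (6) with $X=x$ then gives

$$\tfrac d{ds}\mathrm{Re}\langle x\cdot P\rangle\ge k-(26B+7.5)\dot h,\qquad\text{while}\quad|\langle x\cdot P\rangle|\le B\sqrt k .$$

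Consider the part of the phase with $h\le h_c=\sqrt k/(10B)$. Its duration obeys $k\,\Delta s\le2B\sqrt k+(26B+7.5)h_c$, so it contributes at most $h_c\Delta s\le0.535$ e-folds. On the remaining part, (16) shows that $h$ grows by a factor of at most $45\varrho B$. Now apply (15). ∎

## V. Inflationary quantum dynamics

### A. General idea

In the regime $h\ll\sqrt k$, the shear energy $T$ almost cancels the repulsive term $k$. The expansion is then governed by the small quantity $W$. A particle supplies $W$ in a short pulse when it strikes a wall. A wave can supply it continuously.

We use a state with two components. The first carries almost all the probability, has $T\approx k$, and stays away from the walls. The second is a weak beam whose intensity on arrival at one wall is proportional to the desired $\dot h$.

**Theorem 3.** *Fix all parameters of the quantum model, subject to (8). Let $\epsilon_0<1$ and $0<\delta<\frac12$. For every sufficiently large $\Lambda$ there is a solution that bounces at $a_b\propto e^{-2\mu\Lambda}$ and then accelerates for at least*

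$$\Delta N=\frac{1-2\delta}{3-\epsilon_0}\ln\Lambda+o(1)$$

*e-folds. Uniformly on this interval, with a constant $H_0$ depending on $\Lambda$,*

$$H^2=(1+o(1))H_0^2\Big[\Big(\frac{a_b}a\Big)^{2\epsilon_0}-\Big(\frac{a_b}a\Big)^6\Big],\qquad \epsilon\le\epsilon_0+o(1). \tag{21}$$

*After its first $o(1)$ e-folds, the interval is an inflationary phase of amplitude at most $5\mu\Lambda$.*

For $\epsilon_0=0$, Eq. (21) describes a bounce followed by de Sitter expansion. The next two subsections prove the theorem.

### B. Approximate solution

Let $\lambda=8\mu$, $\gamma=3-\epsilon_0$ and $b=\Lambda^{\delta-1}$. Define $N_b=\ln a_b$ by $g(N_b)=e^{-\lambda\Lambda}$, so that the walls lie at distance $\Lambda$ from the origin. The expansion we aim for is

$$N_*=N_b-\frac1\gamma\ln\cos bs,\qquad \theta=\frac b{\cos bs},\qquad h_*=\dot N_*=\frac\theta\gamma\sin bs,\qquad \dot h_*=\frac{\theta^2}\gamma .$$

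We stop at the time $S$ at which $\theta=\Lambda^{-\delta}$. Then $N_*(S)-N_b=\gamma^{-1}(1-2\delta)\ln\Lambda$, and

$$S<2\Lambda^{1-\delta},\quad \Lambda^{-1}\le\theta\le\Lambda^{-\delta},\quad 0\le\dot\theta\le\theta^2,\quad \int_0^S\theta\,ds\le\ln2\Lambda. \tag{22}$$

Write $A_*$ and $\hat H_*$ for $A$ and $\hat H$ at $N=N_*$. Let $\|f\|_E^2=\|f\|^2+\|\nabla f\|^2+\|A_*^{1/2}f\|^2$.

**Lemma.** *There is a constant $\kappa$ with the following property. For every integer $n$ and all $\Lambda\ge\Lambda_0(n)$, there is a smooth $\Psi(s,x)$ on $[0,S]\times\mathbb R^2$, compactly supported in $x$, such that:*

*(a) The residual $\rho=i\dot\Psi-\hat H_*\Psi$ obeys $\|\rho\|_E\le\Lambda^{-n}$.*

*(b) $\big|2\|A_*^{1/2}\Psi\|^2-\dot h_*\big|\le\Lambda^{-n}$.*

*(c) Each of $A_*\Psi$, $\nabla(A_*\Psi)$, $\Delta(A_*\Psi)$ and $A_*^2\Psi$ has the form $A_*^{1/2}f_1+f_2$, with $\|f_1\|\le\kappa\theta$ and $\|f_2\|\le\Lambda^{-n}$.*

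*(d) $\|\Psi(0)\|=1$, $\|\hat H_*\Psi(0)\|\le\kappa$, and the data $(N,h,\psi)=(N_b,0,\Psi(0))$ satisfy the constraint exactly.*

The proof is in Appendix B. It matters below that $\kappa$ does not depend on $n$.

### C. Exact solution

Let $(N,\psi)$ be the exact solution with the data in (d). We must show that backreaction does not destroy the approximation over the long time $S$. We use a multiplier estimate of Morawetz type [12], which expresses the fact that errors created at the wall travel away from it. In this subsection the constants $\kappa$ are independent of $n$ and $\Lambda$.

Put $\xi=N-N_*$, $r=\psi-\Psi$ and $d=\|A^{1/2}r\|$. Then

$$i\dot r=\hat Hr+\tfrac12(e^{4\xi}-1)A_*\Psi-\rho. \tag{23}$$

With $X=x/\sqrt{|x|^2+\Lambda^2}$, define

$$\mathcal E=\|r\|^2+\|\nabla r\|^2+d^2+\mathrm{Re}\langle r,X\cdot Pr\rangle,\qquad \mathcal F=\mathcal E+\theta\xi^2+\dot\xi^2/\theta .$$

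Initially $\mathcal F=0$. We work on the maximal subinterval of $[0,S]$ on which $\mathcal F\le\Lambda^{-8}$. There $|\xi|\le\Lambda^{-3}$ and $|\dot\xi|,d\le\Lambda^{-4}$. Since $|X|\le1$, $\mathcal E$ is comparable to $\|r\|_E^2$.

The quantities $C$ and $R$ are exponentially small in $\Lambda$, and so is $A$ on $|x|\le\Lambda/2$. The lower bound in (12) therefore gives

$$X\cdot\nabla U\ge\tfrac45A-\Lambda^{-1}$$

everywhere. The derivatives of $X$ are $O(\Lambda^{-1})$.

We now differentiate $\mathcal E$ using (6). The time dependence of $A$ contributes $4hd^2$, where $h=o(1)$. The sources in (23) are estimated by (a) and (c). This yields

$$\begin{aligned}\dot{\mathcal E}&\le-\tfrac13d^2+\kappa\big(\mathcal E/\Lambda+\theta|\xi|d+\Lambda^{-n}\sqrt{\mathcal E}\big)\\&\le-\tfrac14d^2+\kappa\theta\mathcal F+\kappa\Lambda^{1-2n}.\end{aligned} \tag{24}$$

The scale factor obeys $\ddot\xi=2\|A^{1/2}(\Psi+r)\|^2-2C+R-\dot h_*$. By (b) and $d\le\theta$,

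$$|\ddot\xi|\le\kappa(\theta^2|\xi|+\theta d+\Lambda^{-n}). \tag{25}$$

Using $2|\xi\dot\xi|\le\mathcal F$, $\dot\xi^2\le\theta\mathcal F$ and (22), we get

$$\frac d{ds}\Big(\theta\xi^2+\frac{\dot\xi^2}\theta\Big)\le\tfrac14d^2+\kappa\theta\mathcal F+\kappa\Lambda^{2-2n}. \tag{26}$$

The terms in $d^2$ cancel when (24) and (26) are added. Gronwall's inequality and (22) give

$$\mathcal F\le\kappa\Lambda^{3-2n}(2\Lambda)^\kappa .$$

Choose $n\ge4$ so large that this is below $\Lambda^{-9}$ for large $\Lambda$. By continuity, the solution exists and satisfies $\mathcal F\le\Lambda^{-8}$ on all of $[0,S]$.

Equation (25) now gives $\dot h=(1+O(\Lambda^{-1}))\dot h_*$. Integrating from the bounce, the same relative accuracy holds for $h$ and for $N-N_b$. Since

$$h_*^2=\frac{b^2}{\gamma^2}\big(e^{2\gamma(N_*-N_b)}-1\big),\qquad \dot h_*\ge\gamma h_*^2,$$

we obtain (21) and the stated number of e-folds. For $s\ge1$ we have $h\ge b^2/(2\gamma)$, so $h^2\ge C$. Only $o(1)$ e-folds elapse before $s=1$.

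It remains to check the amplitude. For $|x|\ge4\Lambda$ we have $Z\ge e^{\lambda(|x|/2-\Lambda)}\ge e^{2|x|}$. By (9), $A\ge e^{|x|}$ there, and so $|x|A+|x|^2\le e^{-\Lambda}A^2$. By (5), (22) and (d), $\|A\psi\|\le\Lambda^\kappa$. This region therefore contributes an exponentially small amount to $\langle|x|^2\rangle$ and $\langle|x|A\rangle$, whereas $\langle A\rangle\ge\Lambda^{-2}/(4\gamma)$. Thus (20) holds with $B=5\mu\Lambda$. ∎

### D. Maximal duration

Let $\Delta N_{max}(B,\epsilon_0)$ be the supremum of $\Delta N$ over inflationary phases with amplitude at most $B$ and $\epsilon\le\epsilon_0$. Apply Theorem 3 with $\Lambda=B/(5\mu)$, a small $\delta$, and a slow-roll value slightly below $\epsilon_0$. Combined with Theorems 1 and 2, this answers the title question.

**Corollary.** *Fix the model parameters and $\epsilon_0\le1$. In the semiclassical model, $\Delta N_{max}$ is bounded as $B\to\infty$. In the quantum model,*

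$$\lim_{B\to\infty}\frac{\Delta N_{max}(B,\epsilon_0)}{\ln B}=\frac1{3-\epsilon_0}.$$

## VI. Conclusions

The absence of sustained inflation argued in [1] holds on every semiclassical trajectory under condition (8), with radiation and curvature included. The constant in Theorem 1 is not optimized, and the simulations of [6] suggest that the best one is much smaller.

The conclusion does not extend to quantum anisotropy. The same exponential potential supports any number of e-folds, including nearly de Sitter ones, at fixed values of the quantization parameters. The exponent used in [1] is $n_{ani}=4T/(T+\langle A\rangle)$. In our solutions it is close to the value 4 that was discarded there. The small difference $4-n_{ani}$ varies by a large factor, which an argument with a constant exponent cannot capture.

Long inflation nevertheless requires extreme anisotropy. The maximal duration is asymptotically $\frac12\ln B$ for accelerated expansion and $\frac13\ln B$ for de Sitter expansion, and $B$ is itself a logarithm of axis ratios. By Theorem 2, 20 e-folds require $\varrho B>10^{15}$ in any state. Anisotropy thus remains an implausible substitute for the inflaton.

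Our inflating states are specially prepared and very broad. For such states, coupling through expectation values need not approximate the fully quantum theory [13]. We make no claim about the Wheeler–DeWitt equation or the entangled ansatz (d) of [5].

## Appendix A: Radial estimates for the potential

Order the walls so that $w_1\ge w_2\ge w_3$. Then $w_3^2\le w_2w_3\le g$, and $F_3\le0$ by (8). Put $\tau=-4\mu e_3\cdot x$ and $t=\ln(w_1/w_2)\ge0$. We have $2\mu|x|\le\tau\le4\mu|x|$ and $\tau+t=8\mu e_1\cdot x\le8\mu|x|$. Moreover,

$$x\cdot\nabla U=\tau(U-3F_3)+t(F_1-F_2),$$
$$F_1-F_2=w_1^2-w_2^2-w_3(c_{13}w_1-c_{23}w_2).$$

For the lower bound, (8) and $w_1-w_2\ge tw_2$ give

$$F_1-F_2\ge(w_1-w_2)(w_1+w_2-w_3)-\tfrac12w_2w_3\ge tw_2^2-\tfrac12w_2w_3 .$$

Hence $t(F_1-F_2)\ge-w_3^2/16\ge-C$. So $x\cdot\nabla U\ge\tau(A-C)-C$, which implies the first inequality in (12).

For the upper bound, let $v=w_1-w_2-w_3$. By (7), $U\ge v^2-4w_2w_3$, so $v^2\le U+4g$. It follows that

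$$-3F_3\le3w_3v+6w_2w_3\le v^2+\tfrac{33}4g\le U+11C,$$
$$(w_1-w_2)^2\le2v^2+2w_3^2\le2U+10g .$$

Since $t\coth(t/2)\le t+2$,

$$t(F_1-F_2)\le(t+2)(w_1-w_2)^2+\tfrac12tg\le(t+2)(2U+11C).$$

Thus $x\cdot\nabla U\le(\tau+t+2)(2U+11C)$, and $2U+11C=2A+9C$.

## Appendix B: Construction of the approximate solution

We use orthonormal coordinates with $x_1=e_1\cdot x$. Put $y=x_1-\Lambda+4(N_*-N_b)/\lambda$, so that $w_1^2=e^{\lambda y}$. A quantity is *negligible* if it is $O(\Lambda^{-j})$ for every $j$. Constants with subscripts and implied constants may depend on the order of the expansion.

Let $\mathcal T^j$ be the class of functions of $s$ with $|\partial_s^lf|\le\kappa_l\theta^{j+l}$ for all $l$, uniformly in $\Lambda$. Since $\dot\theta=\gamma h_*\theta$ and $\dot h_*=\theta^2/\gamma$, we have $\theta,h_*\in\mathcal T^1$ and $\theta^{-1}\in\mathcal T^{-1}$.

**1. The stationary wall.** Let $\mathcal L=-\partial_y^2+e^{\lambda y}-1$. Let $\mathcal S_j$ consist of smooth functions with two properties:

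- They decay faster than any exponential as $y\to+\infty$.
- They equal $p_+(y)e^{iy}+p_-(y)e^{-iy}+O(e^{\lambda y/2})$ as $y\to-\infty$, where $p_\pm$ are polynomials of degree at most $j$.

Both properties are required to persist under differentiation.

With $z=\frac2\lambda e^{\lambda y/2}$, the Bessel functions $\phi=K_{2i/\lambda}(z)\in\mathcal S_0$ and $\tilde\phi=\frac2\lambda I_{2i/\lambda}(z)$ are annihilated by $\mathcal L$ and have Wronskian 1. Hence

$$\mathcal Gf=\phi\int_0^y\tilde\phi f+\tilde\phi\int_y^\infty\phi f$$

satisfies $\mathcal L\mathcal Gf=f$.

This operator maps $\mathcal S_j$ into $\mathcal S_{j+1}$. For $y,y'\ge0$ its kernel is $O(e^{-|z-z'|})$, which preserves the decay at $+\infty$. At $-\infty$, the function $w=\mathcal Gf$ is polynomially bounded and solves $w''+w=e^{\lambda y}w-f$, which gives the required form. The derivatives are controlled by the equation.

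**2. The moving wall.** Put $\mathsf S=i\partial_s+\frac12\partial_{x_1}^2-\frac12e^{\lambda y}$ and $\mathsf D=\partial_s+(4h_*/\lambda)\partial_y$. For a function $\Phi(s,y)$,

$$\mathsf S(e^{-is/2}\Phi)=e^{-is/2}\big(i\mathsf D\Phi-\tfrac12\mathcal L\Phi\big).$$

Given a real $G\in\mathcal T^1$ and an integer $M$, define

$$\Phi_0=G\phi,\qquad \Phi_{j+1}=2i\mathcal G\mathsf D\Phi_j,\qquad \Phi=\sum_{j=0}^M\Phi_j .$$

Each $\Phi_j$ is a finite sum of products of an element of $\mathcal T^{j+1}$ with a fixed element of $\mathcal S_j$. The residual telescopes to $ie^{-is/2}\mathsf D\Phi_M$.

**3. The pressure.** We have

$$2\int e^{\lambda y}|\Phi|^2dy=\alpha G^2+\mathcal Q(G,G),\qquad \alpha=2\int e^{\lambda y}\phi^2dy>0,$$

where $\mathcal Q$ is real, bilinear, and maps $\mathcal T^j\times\mathcal T^l$ into $\mathcal T^{j+l+1}$. Define the defect $E=\dot h_*-\alpha G^2-\mathcal Q(G,G)$. For $G_0=\theta/\sqrt{\alpha\gamma}$ it lies in $\mathcal T^3$.

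Suppose $G-G_0\in\mathcal T^2$ and $E\in\mathcal T^j$ with $j\ge3$. Replacing $G$ by $G+E/(2\alpha G_0)$ puts the defect in $\mathcal T^{j+1}$. After finitely many steps it is $O(\Lambda^{-n-1})$.

**4. The incoming and outgoing waves.** Let $\ell=\Lambda^{\delta/4}$ and $x_c=\Lambda-\ell^2$. Let $\chi$ be a fixed smooth function of $(x_1-x_c)/\ell$ that rises from 0 to 1 across $|x_1-x_c|\le\ell$. Then

$$\mathsf S(\chi e^{-is/2}\Phi)=e^{-is/2}\big(i\chi\mathsf D\Phi_M+\chi'\partial_y\Phi+\tfrac12\chi''\Phi\big).$$

The first term has energy norm $O(\theta^{M+2}\ell^{2M+1})=O(\Lambda^{-\delta M/2})$. We choose $M$ with $\delta M/2\ge n+1$.

Up to a negligible error, the other two terms equal $e^{ix_1}f_++e^{-ix_1}f_-$. Here $f_\pm$ are supported in $|x_1-x_c|\le\ell$ and obey $|\partial_{x_1}^lf_\pm|\le\kappa_l\theta\ell^{-1-l}$. We cancel them by adding

$$\varphi_\pm(s)=i\int_{s_\pm}^se^{i(s-s')\partial_{x_1}^2/2}\big(e^{\pm ix_1}f_\pm(s')\big)\,ds',\qquad s_+=S,\quad s_-=0 .$$

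These satisfy $(i\partial_s+\frac12\partial_{x_1}^2)\varphi_\pm=-e^{\pm ix_1}f_\pm$. By (22), each of their Sobolev norms is $O(\ell^{-1/2}\ln\Lambda)$.

The right-moving source is propagated backward in time and the left-moving one forward. With $t=s-s'$, Galilean invariance therefore places the center of each integrand at $x_c-|t|$. Free evolution sends $x_1$ to $x_1+tP_1$. So the integrand, or any derivative of it, multiplied by $(x_1-x_c+|t|)^j$ has norm $O((\ell+|t|/\ell)^j)$.

Outside $[\Lambda/2,\Lambda-\ell^2/2]$ we have $|x_1-x_c+|t||\ge\frac\ell2(\ell+|t|/\ell)$, because $S=o(\Lambda)$. Since $j$ is arbitrary, $\varphi_\pm$ are negligible there in every Sobolev norm. We cut them off smoothly to $[\Lambda/3,\Lambda-\ell^2/4]$, where $e^{\lambda y}$ is negligible.

**5. The full potential.** Multiply $\chi e^{-is/2}\Phi+\varphi_++\varphi_-$ by a normalized free Gaussian in $x_2$ of unit initial width. Its width stays $O(S)=o(\Lambda)$. Cut the product off smoothly near $x_1=2\Lambda$ and $|x_2|=\Lambda/2$. The errors are negligible, also when weighted by powers of $e^{\lambda y}$, because of the decay of $\Phi$ and of the Gaussian.

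The resulting beam is supported in $\Lambda/3\le x_1\le2\Lambda$, $|x_2|\le\Lambda/2$. There $e_{2,3}\cdot x\le\Lambda/2$ and $(e_1+e_{2,3})\cdot x\le3\Lambda/2$. By (7), $A_*-e^{\lambda y}$ and its derivatives are exponentially small on this set. Steps 3 and 4 then give (a) and (b) for the beam.

For (c), each listed expression equals $e^{\lambda y/2}f_1$ up to a negligible term. The contribution of $G_0\phi$ to $\|f_1\|$ is at most a fixed multiple of $\theta$. All other contributions are $O(\theta^2)$, and are absorbed once $\Lambda\ge\Lambda_0(n)$. So $\kappa$ is independent of $n$. Replacing $e^{\lambda y/2}$ by $A_*^{1/2}$ costs a negligible error.

**6. The constraint.** At $s=0$, the norm of the beam and the norm of $\hat H_*$ applied to it are both $O(\theta\ell+\ell^{-1/2}\ln\Lambda)=o(1)$.

Add a free two-dimensional Gaussian centered at the origin, cut off smoothly to $|x|\le\Lambda/4$. Its support is disjoint from that of the beam. The cutoff errors and $A_*$ are negligible on it, so (a)–(c) are unaffected.

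Choose its coefficient so that $\|\Psi(0)\|=1$. Let its initial width range over a fixed compact interval on which the $\langle P^2\rangle$ of a normalized Gaussian runs from $k/2$ to $2k$. By continuity, some width gives $T+W+R=k$ exactly. This proves (d). ∎

## References

[1] H. Bergeron, J. de Cabo Martin, J.-P. Gazeau and P. Małkiewicz, *Can a quantum mixmaster universe undergo a spontaneous inflationary phase?*, arXiv:2303.07873.

[2] T. Buchert and N. Obadia, Class. Quantum Grav. **28**, 162002 (2011).

[3] C. W. Misner, Phys. Rev. Lett. **22**, 1071 (1969).

[4] H. Bergeron, E. Czuchry, J.-P. Gazeau and P. Małkiewicz, Phys. Rev. D **93**, 124053 (2016), arXiv:1511.05790.

[5] H. Bergeron, E. Czuchry, J.-P. Gazeau and P. Małkiewicz, Phys. Rev. D **93**, 064080 (2016), arXiv:1512.00304.

[6] J. de Cabo Martín, *Mixmaster universe: semiclassical dynamics and inflation from bouncing*, arXiv:2302.01111.

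[7] V. Husain and S. Singh, *Semiclassical cosmology with back reaction: the Friedmann-Schrödinger equation and inflation*, arXiv:1811.03673.

[8] *Quantum Inflation?*, arXiv:hep-ph/9408267.

[9] V. D'Alelio and G. Montani, *Quantum Bianchi IX Anisotropies as Inflationary Relics in the Primordial Spectrum*, arXiv:2610.28436.

[10] T. Kato, J. Math. Soc. Japan **5**, 208 (1953); M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Sec. X.12.

[11] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007). This is the functional form of Grünbaum's inequality.

[12] C. S. Morawetz, Proc. R. Soc. A **306**, 291 (1968).

[13] D. N. Page and C. D. Geilker, Phys. Rev. Lett. **47**, 979 (1981).
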